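\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathbf{p}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[An elementary proof of the dimension gap]{An elementary proof of the dimension gap for the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Kifer, Peres and Weiss states that the Hausdorff dimensions of the Bernoulli measures for the Gauss map are bounded away from $1$. We give a short proof which uses no ergodic theory and treats all probability vectors at once. It rests on one observation: the digit blocks $112$ and $121$ are equally likely under every Bernoulli measure, but inside every continued fraction cylinder they cut out intervals of different lengths. A variant of the argument gives the explicit bound $1-10^{-4}$ whenever the digits are independent, whether or not they are identically distributed.
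\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\N^{\N}$. Continued fractions identify $\Sigma$ with the irrational numbers in $[0,1]$ through the map
$$\Pi(i_1,i_2,\ldots)=\cfrac{1}{i_1+\cfrac{1}{i_2+\cdots}},$$
which carries the shift to the \emph{Gauss map} $T(x)=\frac1x \bmod 1$. Write $\mathcal{P}$ for the set of probability vectors $\p=(p_a)_{a\in\N}$. Each $\p\in\mathcal{P}$ gives a product measure $m_{\p}=\p^{\N}$ on $\Sigma$ and a \emph{Bernoulli measure} $\mu_{\p}=m_{\p}\circ\Pi^{-1}$ on $[0,1]$. Thus $\mu_{\p}$ is the law of a continued fraction whose digits are drawn independently according to $\p$.

The \emph{dimension} $\dim\mu$ of a Borel probability measure $\mu$ is the infimum of the Hausdorff dimensions of the Borel sets of full measure. Our aim is a simple proof of the following \emph{dimension gap}.

\begin{thm}\label{main}
There is a constant $c>0$ such that
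$$\sup_{\p\in\mathcal{P}}\dim\mu_{\p}\leq 1-c.$$
\end{thm}

This theorem is due to Kifer, Peres and Weiss \cite{kpw}, who obtained $c=10^{-7}$. They note that a $\mu_{\p}$-typical point contains the block $1$ or the block $11$ with a frequency noticeably different from its Gauss measure. They then bound the dimension of the set of such points by a large deviation estimate, based on the mixing of the Gauss measure, and deal separately with points lying in unusually short cylinders. Rapaport \cite{rap} extended their method to independent digits that need not be identically distributed. Pollicott \cite{pol} reports that, in unpublished work with Jenkinson, the constant in Theorem \ref{main} was improved to $5\times10^{-5}$.

Two other routes are known. Baker and Jurga \cite{bj} proved that the supremum is attained, and Pollicott \cite{pol} gave a shorter proof of this. The gap then follows from the formula for dimension as entropy over Lyapunov exponent \cite{kp} and the uniqueness of the equilibrium state for $-\log|T'|$ \cite{walters}. Jurga \cite{jurga}, developing an approach of Kesseb\"ohmer, Stratmann and Urba\'nski, derived the gap from uniform lower bounds on asymptotic variances, which she proved using transfer operators and cone contraction.

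The proof given here needs none of these tools. The only fact about continued fractions that we quote is the formula for the length of a cylinder, and we never have to distinguish probability vectors with heavy tails, infinite entropy or vanishing entries. Let $\I_w$ be the interval of numbers whose expansion begins with the word $w$, and let $p_w$ be the probability of $w$. We find $s,\rho\in(0,1)$, independent of $\p$, such that
\begin{equation}\label{goal}
\sum_{w\in\N^{3n}}\sqrt{p_w\,|\I_w|^{s}}\leq\rho^n\qquad\text{for all } n.
\end{equation}
This gives $\dim\mu_{\p}\leq s$ by the Borel--Cantelli lemma. To prove \eqref{goal} we append three digits at a time. When $s=1$, each step multiplies the contribution of $w$ by an inner product of two unit vectors. The first vector has equal entries at $112$ and $121$ and the second does not, so the inner product is smaller than $1$ by a definite amount. This survives a small decrease in $s$.

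Several ingredients have a history. For $s=1$ the sum in \eqref{goal} is the Hellinger affinity used by Kakutani \cite{kak} to detect singularity of product measures. Bounding dimension by comparing the masses and lengths of cylinders is a classical technique; see Billingsley \cite{bil}. The conditional lengths in Section \ref{lengths} are those of the Brod\'en--Borel--L\'evy formula \cite{ik}, and Okamura \cite{oka} combines their analogues with relative entropy to show that certain measures for maps with finitely many linear fractional branches have dimension less than $1$. The idea of comparing words made of the same digits comes from \cite{jurga}, where the fixed points with digits $1$ and $2$ are compared with the periodic orbit with digits $12$. The effect of permuting a word on its Gauss measure is studied in \cite{szh}. Our contribution is to turn such a comparison directly into \eqref{goal}.

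Section \ref{prelim} contains the length formula and a covering lemma. Section \ref{two} compares the words $112$ and $121$, and Section \ref{proof} completes the proof of Theorem \ref{main}. Section \ref{gen}, which is not needed for that proof, shows that one can take $c=10^{-4}$, even for digits that are merely independent, and extends the argument to other maps.

\section{Preliminaries}\label{prelim}

\subsection{Symbolic coding}
Let $\Sigma^{\ast}$ be the set of finite words over $\N$, including the empty word, and let $wu$ denote the concatenation of $w$ and $u$. For $w=i_1\ldots i_n$, let $[w]\subset\Sigma$ be the set of sequences beginning with $w$, and put $p_w=p_{i_1}\cdots p_{i_n}=m_{\p}[w]$. The closure of $\Pi([w])$ is an interval $\I_w$, whose length we denote by $|\I_w|$.

\subsection{Lengths of cylinders}\label{lengths}
For $w=i_1\ldots i_n$ define $q_{-1}=0$, $q_0=1$ and $q_j=i_jq_{j-1}+q_{j-2}$. Then, by \cite[\S12]{khi},
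$$|\I_w|=\frac{1}{q_n(q_n+q_{n-1})}.$$
Put $y(w)=q_{n-1}/q_n\in[0,1]$. Appending a digit $a$ replaces $(q_{n-1},q_n)$ by $(q_n,aq_n+q_{n-1})$. Hence, with $y=y(w)$,
\begin{equation}\label{step}
\frac{|\I_{wa}|}{|\I_w|}=Q_y(a):=\frac{1+y}{(a+y)(a+1+y)},\qquad y(wa)=\frac1{a+y}.
\end{equation}
We define $Q_y(a)$ by this formula for every $y\in[0,1]$, and extend it to longer words by $Q_y(au)=Q_y(a)\,Q_{1/(a+y)}(u)$. Each $Q_y(u)$ is positive and continuous in $y$, and iterating \eqref{step} gives
\begin{equation}\label{ratio}
|\I_{wu}|=Q_{y(w)}(u)\,|\I_w|.
\end{equation}
The series $\sum_a Q_y(a)$ telescopes to $1$, so
\begin{equation}\label{prob}
\sum_{u\in\N^k}Q_y(u)=1\qquad\text{for all } k\in\N,\ y\in[0,1].
\end{equation}
Finally, $Q_y(a)\leq 2/a^2$ and $Q_y(a)\leq Q_y(1)\leq\frac12$. In particular $|\I_w|\leq2^{-n}$ for $w\in\N^n$.

\subsection{A covering lemma}
The next lemma reduces a dimension bound to an inequality about a single block of digits.

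\begin{lma}\label{cover}
Let $m$ be a Borel probability measure on $\Sigma$, let $k\in\N$, and let $s,\rho\in(0,1)$. Suppose that
\begin{equation}\label{onestep}
\sum_{u\in\N^k}\sqrt{m[wu]\,|\I_{wu}|^s}\leq\rho\sqrt{m[w]\,|\I_w|^s}\qquad\text{for all } w\in\Sigma^{\ast}.
\end{equation}
Then $\dim(m\circ\Pi^{-1})\leq s$.
\end{lma}

\begin{proof}
By induction, $\sum_{w\in\N^{kn}}\sqrt{m[w]\,|\I_w|^s}\leq\rho^n$. Call $w$ \emph{heavy} if $m[w]\geq|\I_w|^s$, and \emph{light} otherwise. A light word satisfies $m[w]\leq\sqrt{m[w]\,|\I_w|^s}$, so the light words of length $kn$ have total mass at most $\rho^n$. Let $H_n$ be the union of the intervals $\I_w$ over the heavy words of length $kn$. By the Borel--Cantelli lemma, the Borel set
$$E=\bigcup_{N\geq1}\bigcap_{n\geq N}H_n$$
has full measure for $m\circ\Pi^{-1}$. The intervals making up $H_n$ satisfy $\sum|\I_w|^s\leq\sum m[w]\leq1$, and their lengths tend to $0$ uniformly as $n\to\infty$. So each set $\bigcap_{n\geq N}H_n$ has $s$-dimensional Hausdorff measure at most $1$, and $\dim E\leq s$.
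\end{proof}

\section{Two words with equal mass and unequal length}\label{two}

Every $\p\in\mathcal{P}$ satisfies $p_{112}=p_1^2p_2=p_{121}$. Lengths do not share this symmetry.

\begin{lma}\label{unequal}
For all $y\in[0,1]$ we have $Q_y(112)\neq Q_y(121)$.
\end{lma}

\begin{proof}
From the definition,
\begin{align*}
Q_y(112)&=\frac1{2+y}\cdot\frac{1+y}{3+2y}\cdot\frac{(2+y)(3+2y)}{(5+3y)(7+4y)}=\frac{1+y}{(5+3y)(7+4y)},\\
Q_y(121)&=\frac1{2+y}\cdot\frac{(1+y)(2+y)}{(3+2y)(4+3y)}\cdot\frac{3+2y}{7+5y}=\frac{1+y}{(4+3y)(7+5y)}.
\end{align*}
The denominators on the right differ by $7-3y^2>0$.
\end{proof}

We exploit this discrepancy through the following inequality, whose right-hand side does not involve the probability vector.

\begin{lma}\label{square}
Let $(P_u)$ be a probability vector on a countable set, with $P_v=P_{v'}$ for two distinct indices $v,v'$. Then for every summable family of numbers $R_u\geq0$,
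$$\sum_u\sqrt{P_uR_u}\leq\frac12+\frac12\sum_uR_u-\frac14\left(\sqrt{R_v}-\sqrt{R_{v'}}\right)^2.$$
\end{lma}

\begin{proof}
We have
$$2\sum_u\sqrt{P_uR_u}=1+\sum_uR_u-\sum_u\left(\sqrt{P_u}-\sqrt{R_u}\right)^2.$$
In the last sum keep only the terms $u=v$ and $u=v'$, and apply the inequality $(x-A)^2+(x-B)^2\geq\frac12(A-B)^2$ with $x=\sqrt{P_v}=\sqrt{P_{v'}}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For $(s,y)\in[\frac34,1]\times[0,1]$ put
$$F(s,y)=\frac12+\frac12\sum_{u\in\N^3}Q_y(u)^s-\frac14\left(Q_y(112)^{s/2}-Q_y(121)^{s/2}\right)^2.$$
If $u$ has digits $i,j,l$, then $Q_y(u)^s\leq Q_y(u)^{3/4}\leq 8\,i^{-3/2}j^{-3/2}l^{-3/2}$. So the series converges uniformly, and $F$ is continuous on a compact rectangle. By \eqref{prob} and Lemma \ref{unequal}, $F(1,y)<1$ for every $y\in[0,1]$, and hence $\max_yF(1,y)<1$. By uniform continuity we can fix $s\in[\frac34,1)$ and $\rho\in(0,1)$ such that
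$$F(s,y)\leq\rho\qquad\text{for all } y\in[0,1].$$

Now let $\p\in\mathcal{P}$ be arbitrary. Since $p_{112}=p_{121}$, Lemma \ref{square} gives
$$\sum_{u\in\N^3}\sqrt{p_u\,Q_y(u)^s}\leq F(s,y)\leq\rho\qquad\text{for all } y\in[0,1].$$
Take $y=y(w)$ and multiply by $\sqrt{p_w|\I_w|^s}$. By \eqref{ratio} and the identity $p_{wu}=p_wp_u$, the result is \eqref{onestep} for $m=m_{\p}$ and $k=3$. Lemma \ref{cover} yields $\dim\mu_{\p}\leq s$. As $s$ was chosen before $\p$, the theorem holds with $c=1-s$. \qed

\section{Generalisations}\label{gen}

\subsection{Independent digits and an explicit gap}
If the digits are independent but not identically distributed, then $112$ and $121$ may have different probabilities. However, the joint law of two consecutive digits is still a matrix of rank one, whereas $(Q_y(ab))_{a,b\in\N}$ is not. This gives Rapaport's result on independent digits \cite{rap} with an explicit constant, which also improves the constants quoted in the introduction.

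\begin{thm}\label{explicit}
Let $m=\p^{(1)}\times\p^{(2)}\times\cdots$, where $\p^{(1)},\p^{(2)},\ldots\in\mathcal{P}$. Then
$$\dim(m\circ\Pi^{-1})\leq1-10^{-4}.$$
\end{thm}

Fix $y\in[0,1]$ and $\p,\p'\in\mathcal{P}$, and write
$$S(s)=\sum_{a,b\in\N}\sqrt{p_a\,p'_b\,Q_y(ab)^s}.$$
We estimate $S$ at two points and interpolate.

\begin{lma}\label{atone}
$S(1)^2\leq1-\frac{2}{3025}$.
\end{lma}

\begin{proof}
Put
$$\alpha=Q_y(1)=\frac1{2+y},\qquad r=\frac{Q_y(11)}{\alpha}=\frac{1+y}{3+2y},\qquad r'=\frac1{1-\alpha}\sum_{a\geq2}Q_y(a1).$$
For $a\geq2$ and $t=a+y$ we have
$$Q_y(a1)=\frac{1+y}{(t+1)(2t+1)}\geq\frac{1+y}{2(t+0.3)(t+1.3)},$$
because the second denominator exceeds the first by $0.2t-0.22>0$. Summing the telescoping series gives $r'\geq(2+y)/(4.6+2y)$, so
$$r'-r\geq\frac{7+2y}{3+2y}\cdot\frac1{23+10y}\geq\frac95\cdot\frac1{33}=\frac3{55}.$$

Split $\N^2$ into four sets according to whether each digit equals $1$ or not. Applying the Cauchy--Schwarz inequality on each set gives $S(1)\leq\langle\xi,B\xi'\rangle$, where
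$$B=\begin{pmatrix}\sqrt{\alpha r}&\sqrt{\alpha(1-r)}\\[2pt] \sqrt{(1-\alpha)r'}&\sqrt{(1-\alpha)(1-r')}\end{pmatrix}$$
and $\xi=(\sqrt{p_1},\sqrt{1-p_1})$, $\xi'=(\sqrt{p'_1},\sqrt{1-p'_1})$ are unit vectors. Let $\sigma_1\geq\sigma_2$ be the singular values of $B$. Then $\sigma_1^2+\sigma_2^2=1$ and $|\det B|=\sigma_1\sigma_2\leq\sigma_2$, so
$$S(1)^2\leq\sigma_1^2\leq1-(\det B)^2.$$
Finally,
$$(\det B)^2=\frac{\alpha(1-\alpha)(r'-r)^2}{\big(\sqrt{r'(1-r)}+\sqrt{r(1-r')}\big)^2}\geq\frac29\left(\frac3{55}\right)^2=\frac2{3025},$$
since $\alpha\in[\frac13,\frac12]$ and the denominator is at most $1$ by the AM--GM inequality.
\end{proof}

\begin{lma}\label{below}
$S(0.99)\leq K$, where $K=3^{0.01}/0.98<e^{0.032}$.
\end{lma}

\begin{proof}
The numbers $\tau_a=(1+y)/(a+y)$ decrease from $\tau_1=1$ to $0$. They satisfy $Q_y(a)=\tau_a-\tau_{a+1}$ and $\tau_a^2/Q_y(a)=1+y+\tau_a\leq3$. Therefore
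$$\sum_aQ_y(a)^{0.99}\leq3^{0.01}\sum_a(\tau_a-\tau_{a+1})\,\tau_a^{-0.02}\leq3^{0.01}\int_0^1x^{-0.02}\,\mathrm{d}x=K.$$
This holds for every $y\in[0,1]$, so $\sum_{a,b}Q_y(ab)^{0.99}\leq K^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $s=1-10^{-4}=0.99\cdot1+0.01\cdot0.99$. By H\"older's inequality and Lemmas \ref{atone} and \ref{below},
$$S(s)\leq S(1)^{0.99}S(0.99)^{0.01}\leq\rho:=\exp\left(-\frac{0.99}{3025}+0.00032\right),$$
and $\rho<1$ because $0.99/3025>0.000327$. Given $w\in\N^n$, take $y=y(w)$, $\p=\p^{(n+1)}$ and $\p'=\p^{(n+2)}$. By \eqref{ratio} we obtain \eqref{onestep} with $k=2$, and Lemma \ref{cover} applies.
\end{proof}

\subsection{Other expanding maps}
The exact formula \eqref{step} can be replaced by bounded distortion. Let $(\I_a)_{a\in\N}$ now be closed subintervals of $[0,1]$ with disjoint interiors, and let $T_a:\I_a\to[0,1]$ be $C^1$ diffeomorphisms. For $w=i_1\ldots i_n$ put
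$$\I_w=T_{i_1}^{-1}\circ\cdots\circ T_{i_n}^{-1}([0,1]),\qquad T_w=T_{i_n}\circ\cdots\circ T_{i_1}:\I_w\to[0,1].$$
We make four assumptions.
\begin{enumerate}
\item[(i)] \textbf{Shrinking cylinders.} $\sup_{w\in\N^n}|\I_w|\to0$ as $n\to\infty$.
\item[(ii)] \textbf{Bounded distortion.} There is $C\geq1$ such that $|T_w'(x)|\leq C|T_w'(x')|$ for all $w\in\Sigma^{\ast}$ and $x,x'\in\I_w$.
\item[(iii)] \textbf{Summability.} $\sum_a|\I_a|^t<\infty$ for some $t\in(0,1)$.
\item[(iv)] \textbf{Non-linearity.} $|T_1'(z_1)T_2'(z_2)|\neq|T_{12}'(z_{12})|$, where $z_w$ is the fixed point of $T_w$.
\end{enumerate}
This includes the setting of \cite[Section 6]{jurga}, where (i) and (ii) are the standard consequences of a uniformly expanding iterate and R\'enyi's condition. Let $\Pi(i_1,i_2,\ldots)$ be the unique point of $\bigcap_n\I_{i_1\ldots i_n}$, and let $\mu_{\p}=m_{\p}\circ\Pi^{-1}$ as before. By (i), Lemma \ref{cover} holds with the same proof.

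\begin{thm}
Under assumptions \textup{(i)--(iv)}, $\sup_{\p\in\mathcal{P}}\dim\mu_{\p}<1$.
\end{thm}

\begin{proof}
Put $R_w(u)=|\I_{wu}|/|\I_w|$. Since $T_w$ maps $\I_w$ onto $[0,1]$ and $\I_{wu}$ onto $\I_u$, the mean value theorem and (ii) give
$$C^{-1}\leq|T_w'(x)|\,|\I_w|\leq C\quad(x\in\I_w),\qquad C^{-1}|\I_u|\leq R_w(u)\leq C|\I_u|.$$
Consider the words $v=1^n2^n$ and $v'=(12)^n$, where powers denote repetition. Then $p_v=p_{v'}$ for every $\p$. Up to factors in $[C^{-4},C^4]$, the numbers $R_w(v)$ and $R_w(v')$ equal $|T_1'(z_1)T_2'(z_2)|^{-n}$ and $|T_{12}'(z_{12})|^{-n}$ respectively. By (iv) we can therefore fix $n\geq2$ and $\delta\in(0,1)$ such that
$$\left|\sqrt{R_w(v)}-\sqrt{R_w(v')}\right|\geq\delta\qquad\text{for all } w\in\Sigma^{\ast}.$$

Write $S_w(s)=\sum_{u\in\N^{2n}}\sqrt{p_uR_w(u)^s}$. As $\sum_{u\in\N^{2n}}R_w(u)\leq1$, Lemma \ref{square} gives $S_w(1)\leq1-\delta^2/4$. Appending one digit at a time shows that $R_w(u)\leq\prod_jC|\I_{u_j}|$, where $u_j$ are the digits of $u$. So by the Cauchy--Schwarz inequality and (iii),
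$$S_w(t)\leq M:=\Big(C^t\sum_a|\I_a|^t\Big)^n<\infty.$$
Choose $\theta\in(0,1)$ so small that $\rho=(1-\delta^2/4)^{1-\theta}M^{\theta}<1$, and let $s=1-\theta+\theta t<1$. H\"older's inequality gives $S_w(s)\leq\rho$ for all $w$ and $\p$. Lemma \ref{cover}, with $k=2n$, now shows that $\dim\mu_{\p}\leq s$ for every $\p\in\mathcal{P}$.
\end{proof}

\end{document}
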